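\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SSS}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathcal D}
\newcommand{\la}{\lambda}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\LARGE\bf A universal Sasakian sphere}
\end{center}
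\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\SSS$ be the infinite-dimensional standard CR-sphere whose Reeb field has every positive real number as a simple weight. We prove that every compact Sasakian manifold has a smooth isometric CR-embedding into $\SSS$ which commutes with the Reeb flows. Hence every Hodge manifold, and locally every K\"ahler manifold, is isometric to a complex submanifold of the weighted projective space $\C P(1,2,3,\ldots)$. Unbounded weights are necessary, and the embedding cannot in general be real analytic, even if the manifold is. The proof rests on an existence theorem for CR-functions: every smooth positive Reeb-invariant function is the average of $|f|^2$ along the Reeb flow, for a single smooth CR-function $f$.
\end{abstract}

\tableofcontents

\section{Introduction}

By Nash's theorem, every compact Riemannian manifold lies isometrically in a Euclidean space. By Kodaira's theorem, every Hodge manifold lies holomorphically in a projective space. The two statements cannot be merged. Calabi \cite{Ca} showed that most K\"ahler metrics are not induced by holomorphic maps to a projective space, even locally and even if its dimension is infinite. Hodge metrics can only be approximated by rescaled induced ones \cite{Ti}.

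In Sasakian geometry the two problems coincide, because a CR-embedding which respects the Reeb fields is automatically isometric. The search for a Sasakian Kodaira theorem thus leads to the following question.

\medskip

Is there one Sasakian manifold which contains all the compact ones?

\medskip

Ornea and Verbitsky \cite{OV1} embedded each compact Sasakian manifold $W$ into a sphere whose Sasakian structure depends on $W$. They argued that this dependence cannot be removed, since countably many compact models have too few submanifolds; see also \cite[\S 21.4]{OV2}. Later work uses standard targets and gives up exactness. Loi and Placini \cite{LP} approximate any Sasakian structure by structures induced from weighted spheres. Related approximation theorems are proved in \cite{HHMS} and \cite{HHL}.

A {\bf weighted sphere} is the unit sphere of a Hermitian space, with its usual CR-structure and with the Reeb flow $z_\alpha\mapsto e^{i\la_\alpha t}z_\alpha$, where $\la_\alpha>0$. Letting its dimension be infinite is not by itself enough.

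\begin{claim}\label{bounded}
Suppose that a Sasakian manifold $W$ has a CR-map, commuting with the Reeb flows, to a weighted sphere of any dimension whose weights are bounded. Then $W$ is a real analytic hypersurface in its K\"ahler cone.
\end{claim}

\begin{proof}
Let $f_\alpha$ be the components of the map and $r$ the radial coordinate of the cone. The functions $r^{\la_\alpha}f_\alpha$ are holomorphic. As the weights are bounded, they form a locally bounded, hence holomorphic, map from the cone to $\ell^2$. Its squared norm $\rho$ is real analytic, $\partial_r\rho>0$, and $W=\{\rho=1\}$.
\end{proof}

In dimension at least $3$, analyticity is destroyed by an arbitrarily small change of the potential. So a universal weighted sphere must have unbounded weights. We show that this is all one has to concede, and that no weight needs to be repeated. Put
\[
\SSS=\Big\{(z_\la)_{\la\in\R^{>0}}\ \Big|\ \sum_\la|z_\la|^2=1,\quad
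\sum_\la\la^m|z_\la|^2<\infty\ \text{ for all } m\ge 0\Big\},
\]
with the Reeb flow $z_\la\mapsto e^{i\la t}z_\la$. One may think of $\SSS$ as the unit sphere in a space of almost periodic functions $\sum z_\la e^{i\la t}$ with positive frequencies. The Reeb flow is then translation in $t$. The Sasakian metric of $\SSS$ is written down in Section \ref{back}.

\begin{theorem}\label{main}
Every compact connected Sasakian manifold $W$ has a smooth embedding $F:W\hookrightarrow\SSS$ which is CR, commutes with the Reeb flows, preserves the contact forms, and is isometric.
\end{theorem}

The manifold may have any dimension, and it may be irregular. The target is always the same. There is no conflict with \cite{OV1}, where the models have finite dimension.

The points of $\SSS$ with only integer weights form a sphere on which the Reeb flow is a circle action. Its quotient is the weighted projective space $\C P(1,2,3,\ldots)$, with a fixed K\"ahler metric. For this space the theorems of Kodaira and Nash do merge.

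\begin{corollary}\label{kahler}
\begin{enumerate}
\item[(i)] Let $(L,h)$ be a positive Hermitian line bundle on a compact connected complex manifold $X$, with curvature $i\Theta=2\omega$. There are sections $s_k\in H^0(X,L^k)$, one for each $k\ge1$, with norms decreasing faster than any power of $k$, such that
\[
\sum_{k\ge1}|s_k|^2_{h}\equiv1
\]
and $[s_1:s_2:\cdots]$ is a holomorphic isometric embedding of $(X,\omega)$ into the smooth part of $\C P(1,2,3,\ldots)$.
\item[(ii)] Every point of every K\"ahler manifold has a neighbourhood which embeds holomorphically and isometrically into $\C P(1,2,3,\ldots)$.
\end{enumerate}
\end{corollary}

Smoothness is the right class of regularity for these statements.

\begin{theorem}\label{analytic}
In every odd dimension $\ge5$ there is a compact real analytic Sasakian manifold for which no map $F$ as in Theorem \ref{main} is real analytic as a map to $\ell^2$.
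\end{theorem}

The closest earlier work is that of Lempert \cite{Le1,Le2}, who mapped strictly pseudoconvex boundaries, beginning with the real analytic ones, into the unit sphere of $\ell^2$. Whenever such a map is available on a Sasakian manifold, its nonconstant Fourier components along the Reeb flow give an isometric map to a weighted sphere with repeated weights. We have not seen this consequence stated, but it should be regarded as implicit in his work. It does not give Theorem \ref{main}, where each weight carries just one function. Indeed, by Theorem \ref{analytic}, the analogue of Lempert's real analytic theorem is false for $\SSS$.

Several ideas in the proof have a history. Filling a deficit by sums of separated peak functions is the method of L\o w \cite{Lo} and Forstneri\v c \cite{Fr}. Such sums were distributed among different degrees by Wojtaszczyk \cite{Wo}. Kot \cite{Ko} used them to prescribe the integrals of $|f|^2$ over the complex lines in a ball, for holomorphic $f$ with no smoothness at the boundary. To obtain smoothness we need an error smaller than any power of the weight. We get it from a quadrature formula in which the weight is one of the variables, followed by an iteration of Nash type.

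In Section \ref{embe} we deduce Theorem \ref{main} and Corollary \ref{kahler} from a statement about CR-functions. That statement is proved in Section \ref{aver}, and Theorem \ref{analytic} in Section \ref{anal}.

\section{Background on Sasakian manifolds and weighted spheres}\label{back}

We fix notation and quote the two embedding theorems which we need. The general reference is \cite{BG}.

\begin{definition}
A Riemannian manifold $(W,g)$ is {\bf Sasakian} if its cone $C(W)=W\times\R^{>0}$, with the metric $r^2g+dr^2$, is given a dilation-invariant complex structure $J$ for which it is K\"ahler.
\end{definition}

Identify $W$ with $\{r=1\}$. The Reeb field is $\xi=J(r\partial_r)$, and the contact form is $\eta=g(\xi,\cdot)$. The distribution $\DD=\ker\eta$ is $J$-invariant, and
\begin{equation}\label{metric}
g(v+s\xi,v+s\xi)=s^2+\tfrac12\,d\eta(v,Jv),\qquad v\in\DD,\ s\in\R.
\end{equation}
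The flow $\sigma_t$ of $\xi$ preserves all these tensors. A function $f$ is {\bf CR} if $df(Jv)=i\,df(v)$ for all $v\in\DD$.

From now on $W$ is compact and connected, of real dimension $d$. We write $\|f\|_m=\max_{j\le m}\sup|\nabla^jf|$. These norms are invariant under isometries.

\begin{theorem}[{\cite{OV1}, \cite[\S3.1]{vC}}]\label{cone}
There is a holomorphic embedding $(z_1,\ldots,z_e):C(W)\to\C^e\setminus0$ such that $V=C(W)\cup\{0\}$ is an affine variety, and $z_l\circ\sigma_t=e^{iw_lt}z_l$ for some numbers $w_l>0$.
\end{theorem}

Thus $\Omega=\{r<1\}\cup\{0\}$ is a relatively compact domain in the Stein space $V$. Its boundary $W$ is smooth and strictly pseudoconvex.

\begin{theorem}[{Forn\ae ss \cite[Theorem 9]{Fo}}]\label{convex}
Let $\Omega$ be a relatively compact strictly pseudoconvex domain with smooth boundary in a Stein space $V$. There are a holomorphic embedding $\iota:V\to\C^{e'}$ and a smooth bounded domain $\Omega'\subset\C^{e'}$, strictly convex in the sense of second derivatives, such that $\iota(\Omega)\subset\Omega'$, $\iota(V\setminus\overline\Omega)\cap\overline{\Omega'}=\emptyset$, and $\iota(V)$ is transversal to $\partial\Omega'$.
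\end{theorem}

The closure of $\{\sigma_t\}$ in the isometry group of $W$ is a compact torus $T$, which acts by CR-automorphisms. A character $\chi$ of $T$ is determined by the real number $\la$ with $\chi(\sigma_t)=e^{i\la t}$. For a smooth function $f$ put
\[
f_\la(x)=\int_T\overline{\chi(\tau)}\,f(\tau x)\,d\tau,
\]
where $d\tau$ is the Haar probability measure. Put $f_\la=0$ if $\la$ does not come from a character. Then $f_\la\circ\sigma_t=e^{i\la t}f_\la$, and $f_\la$ is CR if $f$ is.

\begin{definition}
The {\bf spectrum} of $f$ is the set of $\la$ with $f_\la\not\equiv0$. The {\bf average} of $f$ is $\Av f=\int_Tf\circ\tau\,d\tau$. A function is {\bf invariant} if it equals its average.
\end{definition}

We have $\|\Av f\|_m\le\|f\|_m$, and Parseval's formula on $T$ gives
\begin{equation}\label{parseval}
\Av|f|^2=\sum_\la|f_\la|^2.
\end{equation}
In particular, $\Av|f+f'|^2=\Av|f|^2+\Av|f'|^2$ when $f$ and $f'$ have disjoint spectra.

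We now describe the model. Let $\HH$ be the Fr\'echet space of families $z=(z_\la)_{\la>0}$ for which all the sums $\sum(1+\la)^m|z_\la|^2$ are finite. Put $\langle z,w\rangle=\sum z_\la\bar w_\la$. Then $\SSS=\{|z|=1\}$ is a smooth hypersurface in $\HH$.

\begin{definition}
The Sasakian structure of $\SSS$ consists of
\[
\DD_\SSS=\{v\mid\langle v,z\rangle=0\},\qquad Jv=iv,\qquad
\xi_\SSS=(i\la z_\la),\qquad
\eta_\SSS(v)=\frac{\Im\langle v,z\rangle}{\sum\la|z_\la|^2},
\]
and of the metric $g_\SSS$ given by \eqref{metric}. Explicitly,
\[
g_\SSS(v+s\xi_\SSS,v+s\xi_\SSS)=s^2+\frac{|v|^2}{\sum\la|z_\la|^2},\qquad v\in\DD_\SSS.
\]
\end{definition}

\begin{remark}
On a finite-dimensional coordinate subspace these formulas define the usual weighted Sasakian sphere \cite[Example 7.1.12]{BG}, and the union of these spheres is dense in $\SSS$. As usual on a Fr\'echet manifold, $g_\SSS$ is a weak Riemannian metric. On the sphere with integer weights, $(\DD_\SSS,J,g_\SSS)$ descends to the quotient by the circle. This defines the K\"ahler structure of $\C P(1,2,3,\ldots)$. Its smooth part is the set of free orbits.
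\end{remark}

\section{The embedding theorem}\label{embe}

A map to $\SSS$ can be made out of one function. We send $x\in W$ to the values of that function along the orbit of $x$, as in Bebutov's embedding of flows \cite{Ka}.

\begin{lemma}\label{isom}
Let $f$ be a smooth CR-function on $W$ with spectrum in $\R^{>0}$, such that $\Av|f|^2=1$. Then $F(x)=(f_\la(x))_{\la>0}$ is a smooth CR-map $W\to\SSS$. It commutes with the Reeb flows, and $F^*\eta_\SSS=\eta$, $F^*g_\SSS=g$.
\end{lemma}

\begin{proof}
The map $x\mapsto(\tau\mapsto f(\tau x))$ from $W$ to $C^\infty(T)$ is smooth. The Fourier transform sends the functions on $T$ with positive spectrum continuously to $\HH$, because $\sum\la^{2m}|z_\la|^2$ is the squared $L^2$-norm of the $m$-th derivative along the flow. So $F$ is smooth. By \eqref{parseval} it takes values in $\SSS$. Its components are CR, and $dF(\xi)=\xi_\SSS$.

Since $|F|=1$, we have $\Re\langle dF(v),F\rangle=0$ for every $v$. Applying this to $v\in\DD$ and to $Jv$, we get $dF(\DD)\subset\DD_\SSS$. So $F^*\eta_\SSS$ vanishes on $\DD$ and equals $1$ on $\xi$, that is, $F^*\eta_\SSS=\eta$. Now \eqref{metric} gives $F^*g_\SSS=g$.
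\end{proof}

It remains to find such a function, with enough freedom to make $F$ injective. The following theorem, proved in Section \ref{aver}, provides both.

\begin{theorem}\label{average}
Let $u$ be a smooth positive invariant function on a compact connected Sasakian manifold, and let $\Lambda>0$. Then $u=\Av|f|^2$ for a smooth CR-function $f$ with spectrum in $(\Lambda,\infty)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take the functions $z_l$ of Theorem \ref{cone}. Choose positive integers $p_l$ with $(p_l+1)w_l<p_{l+1}w_{l+1}$. The $2e$ functions $z_l^{p_l}$, $z_l^{p_l+1}$ then have pairwise distinct positive weights. They separate the points of $W$, because a complex number $z$ is determined by $z^p$ and $z^{p+1}$. Put
\[
f'=\delta\sum_l\big(z_l^{p_l}+z_l^{p_l+1}\big),
\]
with $\delta>0$ so small that $u=1-\Av|f'|^2$ is positive. Apply Theorem \ref{average} to $u$, with $\Lambda=(p_e+1)w_e$, and call the resulting function $f''$.

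The spectra of $f'$ and $f''$ are disjoint, so $f=f'+f''$ satisfies $\Av|f|^2=1$. The map $F$ of Lemma \ref{isom} is isometric, hence an immersion. It is injective, since $\delta z_l^{p_l}$ and $\delta z_l^{p_l+1}$ are among its components. As $W$ is compact, $F$ is an embedding.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kahler}]
(i) The unit circle bundle $W\subset L^*$ is Sasakian, its Reeb flow is the rotation of the fibres, and $\frac12d\eta$ is the pull-back of $\omega$. All weights are integers. A CR-function of weight $k$ is the same as a holomorphic section of $L^k$, and its modulus is the norm of that section. So the components of $F$ are sections $s_k$ with $\sum|s_k|_h^2=1$. They decrease rapidly because $F(W)$ is compact in $\HH$. Since $F$ is injective and equivariant, its image consists of free orbits, and it descends to the required embedding of $X$.

(ii) Write $\omega=\frac i2\partial\bar\partial\phi$ on a coordinate ball $\{|z|<2\}\subset\C^n$. For a large integer $m$ and a suitable constant $c$, the function $\psi=m\log(1+|z|^2)+c$ satisfies $\psi<\phi-1$ for $|z|\le\frac12$, and $\psi>\phi+1$ near $|z|=1$. Take the regularized maximum \cite[I.5.18]{De} of $\phi$ and $\psi$ on $\{|z|\le1\}$, and extend it by $\psi$. The result is the weight of a positive metric on $\mathcal O(m)\to\C P^n$, whose K\"ahler form is $\omega$ on $\{|z|<\frac12\}$. Now apply (i).
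\end{proof}

\begin{remark}
The integrality assumption in (i) cannot be dropped, since the circle bundle over the smooth part of $\C P(1,2,3,\ldots)$ pulls back to any submanifold. So we obtain no global statement for non-projective K\"ahler manifolds.
\end{remark}

\section{CR-functions with prescribed averages}\label{aver}

\subsection{Peak functions}

\begin{lemma}\label{support}
There is a smooth function $\Phi(x,y)$ on $W\times W$, CR in $x$, such that for some $c>0$
\[
\Phi(y,y)=0,\qquad (\xi_x\Phi)(y,y)=-i,\qquad
q(x,y):=2\Re\Phi(x,y)\ge c\,\dist(x,y)^2.
\]
\end{lemma}

\begin{proof}
Use Theorem \ref{convex}, and let $\mathbf n(y)$ be the outer unit normal of $\Omega'$ at $\iota(y)$. The vector $d\iota(\xi)=i\,d\iota(r\partial_r)$ is tangent to $\partial\Omega'$. Hence $\varrho(y)=\langle d\iota(r\partial_r),\mathbf n(y)\rangle$ is real, and it is positive by transversality. Put
\[
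\Phi(x,y)=\langle\iota(y)-\iota(x),\mathbf n(y)\rangle/\varrho(y).
\]
The two equalities are immediate, and the inequality follows from strict convexity.
\end{proof}

For large $\kappa$, the CR-function $e^{-\kappa\Phi(\cdot,y)}$ has squared modulus $e^{-\kappa q}$, a Gaussian of width $\kappa^{-1/2}$. The next lemma also shows that its spectrum is concentrated near $\kappa$. Put $D=-i\xi$, acting in the variable $x$.

\begin{lemma}\label{peak}
For $\kappa\ge1$ and all $m\geq 0$, uniformly in $x$ and $y$,
\[
|\nabla_x^me^{-\kappa\Phi}|\le C_m\kappa^m,\qquad
|\nabla_y^me^{-\kappa q}|\le C_m\kappa^{m/2},\qquad
|(D-\kappa)^me^{-\kappa\Phi}|\le C_m\kappa^{m/2}.
\]
\end{lemma}

\begin{proof}
The first estimate is clear. An $m$-th derivative of $e^{-\kappa q}$ is a sum of terms of the form $\kappa^je^{-\kappa q}$ times a product of $j$ derivatives of $q$, of total order at most $m$. If $j_1$ of these have order one, then $2j-j_1\le m$. First derivatives of $q$ are $O(\dist(x,y))$. So the term is at most
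\[
C\kappa^j\dist^{j_1}e^{-c\kappa\dist^2}\le C'\kappa^{j-j_1/2}\le C'\kappa^{m/2}.
\]
For the third estimate, note that $(D-\kappa)^me^{-\kappa\Phi}$ is the value at $t=0$ of $(-i\partial_t)^me^{-\kappa\Psi}$, where $\Psi(t)=\Phi(\sigma_tx,y)+it$. We have $\Psi'(0)=\xi_x\Phi+i=O(\dist(x,y))$, so the same count applies.
\end{proof}

Define
\[
G_\kappa a(x)=\kappa^{d/2}\int_Wa(y)\,e^{-\kappa q(x,y)}\,dy,
\]
where $dy$ is the Riemannian measure.

\begin{lemma}\label{laplace}
There is a smooth function $b>0$ such that $\|G_\kappa a-ba\|_m\le C_m\kappa^{-1/2}\|a\|_{m+1}$ for all smooth $a$, all $m\ge0$ and all $\kappa\ge1$.
\end{lemma}

\begin{proof}
Let $x$ range over a compact part of a chart, write $y=x+v$, and insert a cut-off function of $v$ equal to $1$ near $0$. The discarded part is $O(e^{-c'\kappa}\|a\|_0)$ in $C^m$. By Taylor's formula, $q(x,x+v)=\sum q_{jl}(x,v)v_jv_l$ with smooth coefficients. Put $s=\kappa^{-1/2}$ and $v=s\zeta$. The remaining part becomes
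\[
\int_{\R^d}a(x+s\zeta)\,\theta(x,s\zeta)\,e^{-Q}\,d\zeta,\qquad Q=\sum q_{jl}(x,s\zeta)\zeta_j\zeta_l,
\]
where $\theta$ is the product of the cut-off function and the density of $dy$.

On the support of the integrand, $Q\ge c'|\zeta|^2$, $\partial_x^\alpha Q=O(|\zeta|^2)$ and $\partial_s\partial_x^\alpha Q=O(|\zeta|^3)$. Therefore, for $|\alpha|\le m$, the derivative $\partial_s\partial_x^\alpha$ of the integrand is bounded by $C\|a\|_{m+1}(1+|\zeta|)^{2m+3}e^{-c'|\zeta|^2}$. At $s=0$ the integral equals $b(x)a(x)$, with $b$ smooth and positive. Integrating in $s$ gives the estimate. The function $b=\lim G_\kappa1$ does not depend on the chart.
\end{proof}

Fix a smooth function $\beta\ge0$ supported in $[\frac43,\frac53]$, with $\int\beta=1$. Put
\[
B_ka=\frac1k\int\beta(\kappa/k)\,G_\kappa(a/b)\,d\kappa.
\]
By Lemma \ref{laplace}, for $k\ge1$,
\begin{equation}\label{Bk}
\|a-B_ka\|_m\le C_mk^{-1/2}\|a\|_{m+1}.
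\end{equation}

We shall need two more elementary estimates. The first follows from Poisson summation. If $\gamma$ is a smooth compactly supported function on $\R^p$ and $\ell>p$, then for any $y_0$ and any $h>0$
\begin{equation}\label{poisson}
\Big|h^p\sum_{y\in y_0+h\Z^p}\gamma(y)-\int\gamma\Big|\le C_{\ell,p}\,h^\ell\max_{|\alpha|=\ell}\|\partial^\alpha\gamma\|_{L^1}.
\end{equation}

The second concerns cutting off the spectrum. Fix a smooth function $\psi$ supported in $(-\frac12,\frac12)$ and equal to $1$ near $0$. Write $\psi(\la)=\int\check\psi(s)e^{is\la}ds$. For $\kappa\in\R$ and $\Delta>0$ put
\[
\Pi_{\kappa,\Delta}f=\int\check\psi(s)\,e^{-i\kappa s/\Delta}\,f\circ\sigma_{s/\Delta}\,ds.
\]
This operator preserves CR-functions and multiplies $f_\la$ by $\psi((\la-\kappa)/\Delta)$. So the spectrum of $\Pi_{\kappa,\Delta}f$ lies in $(\kappa-\frac\Delta2,\kappa+\frac\Delta2)$. Moreover,
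\begin{equation}\label{cut}
\|\Pi_{\kappa,\Delta}f\|_m\le C\|f\|_m,\qquad
\|\Pi_{\kappa,\Delta}f-f\|_0\le C_\ell\,\Delta^{-\ell}\|(D-\kappa)^\ell f\|_0.
\end{equation}
The first inequality holds because the $\sigma_t$ are isometries. For the second, expand $t\mapsto e^{-i\kappa t}f(\sigma_tx)$ by Taylor's formula, and use $\int\check\psi=1$ and $\int s^j\check\psi\,ds=0$ for $j\ge1$.

\subsection{Approximate solutions in a band of weights}

The function $B_ka$ is an integral of squares of peak functions. We want to replace it by the average of one square. Two peak functions are almost orthogonal for the average if they are far apart in $W$, or if their weights are far apart. We choose the nodes of a quadrature formula so that any two of them are separated in one of these two ways.

\begin{proposition}\label{step}
Fix $0<\mu\le\frac12$. For every integer $N\ge1$ there are numbers $M(N)$ and $K(N)$ with the following property. Let $k\ge K(N)$, and let $R$ be a smooth invariant function such that
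\begin{equation}\label{hyp}
\mu\le R\le2,\qquad \|R\|_m\le k^{m/4}\quad\text{for }1\le m\le M(N).
\end{equation}
Then there is a smooth CR-function $f$, with spectrum in $(k,2k)$, such that
\[
\big\|\Av|f|^2-R\big\|_0\le k^{-N},\qquad
\|f\|_m\le C_mk^{m+d}\quad\text{for all }m\ge0.
\]
The constants $C_m$ do not depend on $N$, $k$ or $R$.
\end{proposition}

\begin{proof}
Put
\[
\epsilon=\frac1{16d},\qquad \ell=16d(N+2d+1),\qquad L=4(N+1),\qquad M(N)=\ell+L.
\]
In this proof, the constants implied by $O(\cdot)$ may depend on $N$. The constants $C$ and $C_m$ do not. None of them depends on $k$ or $R$.

\medskip\noindent{\bf Step 1: inverting $B_k$.}
By \eqref{Bk} and \eqref{hyp}, we have $\|(1-B_k)^pR\|_m=O(k^{(m-p)/4})$ for $m+p\le M(N)$. Hence $a=\sum_{p=0}^{L-1}(1-B_k)^pR$ satisfies
\begin{equation}\label{a}
\|B_ka-R\|_0=O(k^{-N-1}),\qquad \|a\|_m=O(k^{m/4})\quad\text{for }m\le\ell,
\end{equation}
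and $\|a-R\|_0=O(k^{-1/4})$. For $k$ large we therefore have $0<a\le3$.

\medskip\noindent{\bf Step 2: the nodes.}
Fix, independently of $N$ and $k$, a cover of $W$ by $A$ charts and a subordinate partition of unity $\theta_\alpha\ge0$. Let $v_\alpha$ be the density of $dy$ in the chart $\alpha$. Put
\[
h=k^{-1/2-\epsilon},\qquad \nu=\lceil k^{2\epsilon}\rceil,\qquad P=A\nu^d,\qquad \Delta=k^{3/4}.
\]
Then $P\Delta\le Ck^{7/8}$.

Let $Y$ be the disjoint union over $\alpha$ of the sets $h\Z^d\cap\operatorname{supp}\theta_\alpha$. Give a point $y$ of the chart $\alpha$ the mass $w(y)=h^d\theta_\alpha(y)v_\alpha(y)$. The total mass is at most $C$. Divide $Y$ into $P$ classes, according to the chart and to the residue of $y/h$ in $(\Z/\nu\Z)^d$. Label the classes by the residues modulo $P$. For $j\in\Z$, let $Y_j$ be the class labelled by $j\bmod P$. Distinct points of one class satisfy
\begin{equation}\label{sep}
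\dist(y,y')\ge C^{-1}\nu h\ge C^{-1}k^{-1/2+\epsilon}.
\end{equation}

Put $\kappa_j=j\Delta$. For those $j$ with $\beta(\kappa_j/k)\ne0$, define CR-functions
\[
\phi_j=\sum_{y\in Y_j}c_{j,y}\,e^{-\kappa_j\Phi(\cdot,y)},\qquad
c_{j,y}=\Big(\frac{P\Delta}{k}\,\beta(\kappa_j/k)\,\kappa_j^{d/2}\,w(y)\,\frac{a(y)}{b(y)}\Big)^{1/2}.
\]
Since $0<a\le3$, we have $c_{j,y}\le C$. The number of pairs $(j,y)$ is at most $Ck^{1/4}h^{-d}\le Ck^d$. So Lemma \ref{peak} gives
\begin{equation}\label{size}
\sum_j\|\phi_j\|_m\le C_mk^{m+d},\qquad
\sum_j\|(D-\kappa_j)^\ell\phi_j\|_0=O(k^{d+\ell/2}).
\end{equation}

\medskip\noindent{\bf Step 3: the sum of squares.}
By \eqref{sep} and Lemma \ref{support}, for distinct $y,y'\in Y_j$ and any $x$,
\[
\big|e^{-\kappa_j\Phi(x,y)}e^{-\kappa_j\Phi(x,y')}\big|
\le e^{-c\kappa_j\dist(y,y')^2/4}\le e^{-c'k^{2\epsilon}}.
\]
So the cross terms in $\sum_j|\phi_j|^2$ contribute $O(k^{-N-1})$. The diagonal terms add up to
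\[
S(x)=\sum_{y\in Y}w(y)\frac{a(y)}{b(y)}\cdot P\Delta\sum_{j:\,y\in Y_j}\gamma(j\Delta,x,y),
\]
where $\gamma(\kappa,x,y)=k^{-1}\beta(\kappa/k)\kappa^{d/2}e^{-\kappa q(x,y)}$.

For fixed $y$, the inner sum runs over an arithmetic progression of step $P\Delta$ in $\kappa$. Since $q^pe^{-\kappa q}\le C_p\kappa^{-p}$, the $L^1$-norm in $\kappa$ of $\partial_\kappa^\ell\gamma$ is $O(k^{d/2-\ell})$. By \eqref{poisson} in the variable $\kappa$,
\[
S(x)=\int\sum_{y\in Y}w(y)\frac{a(y)}{b(y)}\,\gamma(\kappa,x,y)\,d\kappa+O(k^{d/2-\ell/8}).
\]
The classes have now disappeared, and the sum runs over the full grid of step $h$. By \eqref{a} and Lemma \ref{peak}, for $\kappa\in[k,2k]$ the $y$-derivatives of order $\ell$ of $\theta_\alpha v_\alpha(a/b)e^{-\kappa q}$ are $O(k^{\ell/2})$. By \eqref{poisson} in each chart, replacing the sum by the integral over $W$ costs $O(k^{d/2}h^\ell k^{\ell/2})=O(k^{d/2-\epsilon\ell})$. The resulting double integral is $B_ka(x)$. With our choice of $\ell$, and by \eqref{a}, we get
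\begin{equation}\label{squares}
\Big\|\sum_j|\phi_j|^2-R\Big\|_0=O(k^{-N-1}).
\end{equation}

\medskip\noindent{\bf Step 4: separating the spectra.}
Put $f_j=\Pi_{\kappa_j,\Delta}\phi_j$ and $f=\sum_jf_j$. The spectra of the $f_j$ lie in the disjoint intervals $(\kappa_j-\frac\Delta2,\kappa_j+\frac\Delta2)$. For large $k$ these are contained in $(k,2k)$. By \eqref{cut} and \eqref{size},
\[
\sum_j\|f_j\|_m\le C_mk^{m+d},\qquad \sum_j\|f_j-\phi_j\|_0=O(k^{d-\ell/4}).
\]
The first inequality is the required bound for $\|f\|_m$. Together they show that $\sum|f_j|^2-\sum|\phi_j|^2=O(k^{2d-\ell/4})$, which is $O(k^{-N-1})$. Since the spectra are disjoint and $R$ is invariant, \eqref{squares} gives
\[
\Av|f|^2=\Av\sum_j|f_j|^2=R+O(k^{-N-1}).
\]
For $k$ large enough, the error is at most $k^{-N}$.
\end{proof}

\subsection{Exact solutions}

We now prove Theorem \ref{average}. Each step of the iteration leaves a small constant unfilled. This keeps the next remainder positive.

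After scaling, assume that $u\le1$, and apply Proposition \ref{step} with $\mu=\frac12\min u$. We shall choose a large number $k_0\ge\max(2,\Lambda)$ and a nondecreasing sequence of integers $N_j\to\infty$ with $N_0=d$. Put
\[
k_{j+1}=k_j^8,\qquad \delta_0=1,\qquad \delta_{j+1}=k_j^{-N_j}.
\]
We construct smooth CR-functions $f^{(j)}$, with spectrum in $(k_j,2k_j)$, such that
\begin{equation}\label{ind1}
\|f^{(j)}\|_m\le C_m\,\delta_j^{1/2}\,k_j^{m+d}\quad\text{for all }m,
\end{equation}
where $C_m$ are the constants of Proposition \ref{step}, and such that the remainders $u_j=u-\sum_{p<j}\Av|f^{(p)}|^2$ satisfy
\begin{equation}\label{ind2}
\|u_{j+1}-\delta_{j+1}\|_0\le k_j^{-4N_j}.
\end{equation}

First we note a consequence of these estimates. Suppose that they hold up to the index $j$, and put $E=u_{j+1}-\delta_{j+1}$. By \eqref{ind1} and the Leibniz rule, $\|E\|_{2m}\le C'_mk_j^{2m+2d}$. Combine this with \eqref{ind2} and the interpolation inequality $\|E\|_m\le C''_m\|E\|_0^{1/2}\|E\|_{2m}^{1/2}$. Since $N_j\ge d$, we get
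\begin{equation}\label{interp}
\|E/\delta_{j+1}\|_m\le A_mk_j^{m+d-N_j}\le A_mk_j^m.
\end{equation}
The constants $A_m$ depend only on $W$, $u$ and $m$. In particular, they are known before $k_0$ and the $N_j$ are chosen.

Call an integer $N$ {\bf admissible} for $k$ if $k\ge K(4N)$, and $k^{1/8}\ge1+A_m$ for all $m\le M(4N)$. Each $N$ is admissible for all large $k$. Choose $k_0$ so large that $d$ is admissible for $k_0$, and that $u-k_0^{-d}$ satisfies \eqref{hyp} with $k=k_0$ and $N=4d$. Let $N_j$ be the largest integer $N\le d+j$ which is admissible for $k_j$. This sequence is nondecreasing, starts at $d$, and tends to infinity.

Suppose that $f^{(p)}$ has been constructed for all $p<j$, and put
\[
R_j=(u_j-\delta_{j+1})/\delta_j.
\]
We claim that $R_j$ satisfies \eqref{hyp} with $k=k_j$ and $N=4N_j$. For $j=0$ this holds by the choice of $k_0$. For $j\ge1$ write
\[
R_j=1-\frac{\delta_{j+1}}{\delta_j}+\frac{u_j-\delta_j}{\delta_j}.
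\]
The second term has absolute value at most $k_{j-1}^{-7}$, and the third at most $k_{j-1}^{-3}$, by \eqref{ind2}. Hence $\frac12\le R_j\le2$. By \eqref{interp} and admissibility, for $1\le m\le M(4N_j)$,
\[
\|R_j\|_m\le(1+A_m)k_{j-1}^m\le k_{j-1}^{m+1}\le k_j^{m/4}.
\]
This proves the claim. Let $f^{(j)}$ be $\delta_j^{1/2}$ times the function which Proposition \ref{step} associates with $R_j$. Then \eqref{ind1} holds. So does \eqref{ind2}, because $u_{j+1}-\delta_{j+1}=\delta_jR_j-\Av|f^{(j)}|^2$ and $\delta_j\le1$. The induction is complete.

For $j\ge1$, \eqref{ind1} reads
\[
\|f^{(j)}\|_m\le C_m\,k_{j-1}^{\,8(m+d)-N_{j-1}/2}.
\]
As $N_j\to\infty$, the series $f=\sum f^{(j)}$ converges in every $C^m$-norm. Its sum is a smooth CR-function with spectrum in $(\Lambda,\infty)$. The intervals $(k_j,2k_j)$ are disjoint, so $\Av|f|^2=\lim(u-u_j)$. This limit equals $u$, by \eqref{ind2}. Theorem \ref{average} is proved, and with it Theorem \ref{main}. \qed

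\section{Real analytic structures}\label{anal}

We prove Theorem \ref{analytic} by comparing metric entropies, in the manner of Kolmogorov and Vitushkin.

Let $X$ be an abelian variety of dimension $n\ge2$, identified as a real torus with $\R^{2n}/2\pi\Z^{2n}$. Let $L$ be an ample line bundle, with a metric $h_0$ of translation-invariant curvature. All norms $|s|$ below are taken with respect to $h_0$.

Let $\mathcal E$ be the Banach space of real functions $\phi=\sum_{\nu\in\Z^{2n}}c_\nu e^{i\nu\cdot x}$ with finite norm $\sup|c_\nu|e^{|\nu|}$. Take an open ball $U\subset\mathcal E$ about $0$, so small that for every $\phi\in U$ we have $|\phi|\le1$ and $h_0e^{-\phi}$ has positive curvature. Each $\phi\in U$ defines a real analytic Sasakian circle bundle $W_\phi$ of dimension $2n+1$.

Suppose that $W_\phi$ has a real analytic map $F$ as in Theorem \ref{main}. Then $t\mapsto F(\sigma_tx)$ extends holomorphically and boundedly to a strip, uniformly in $x$. So the components of $F$ decrease exponentially. In other words, for some integer $m\ge1$ there are sections $s_k\in H^0(X,L^k)$ with
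\begin{equation}\label{expo}
\sum_{k\ge1}|s_k|^2e^{-k\phi}=1,\qquad |s_k|^2e^{-k\phi}\le m\,e^{-k/m}.
\end{equation}
Let $U_m$ be the set of $\phi\in U$ for which \eqref{expo} has a solution. By Baire's theorem, it suffices to show that $U_m$ is nowhere dense in $\mathcal E$. From now on, the constants may depend on $m$.

Let $K$ be a large integer. The tuple $(s_1,\ldots,s_K)$ belongs to a space of dimension $O(K^{n+1})$. For the norm $\max_k\sup|s_k|$, it lies in the ball of radius $\sqrt m\,e^{K/2}$. Cover this ball by $\exp(O(K^{n+2}))$ sets of diameter at most $e^{-2K}$.

Suppose that $\phi,\phi'\in U_m$ have solutions $s,s'$ whose tuples lie in the same set. At a point where $t=\phi'-\phi\ge0$, we have
\[
1-Ce^{-K/m}\le\Big(\sum_{k\le K}|s'_k|^2e^{-k\phi'}\Big)^{1/2}
\le\Big(\sum_{k\le K}|s_k|^2e^{-k\phi'}\Big)^{1/2}+e^{-K}\le e^{-t/2}+e^{-K}.
\]
Hence $t\le C'e^{-K/m}$, and by symmetry $\sup|\phi-\phi'|\le C'e^{-K/m}$. Thus the closure of $U_m$ is covered by $\exp(O(K^{n+2}))$ sets of diameter at most $C'e^{-K/m}$ in the uniform norm.

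On the other hand, take any ball of radius $\rho$ in $\mathcal E$. Add to its centre the functions $\sum a_\nu\cos(\nu\cdot x)$, where $\nu$ runs over one vector from each pair $\pm\nu$ with $0<|\nu|\le K/(3m)$, and
\[
a_\nu\in e^{-2K/(3m)}\Z,\qquad |a_\nu|\le\rho\,e^{-K/(3m)}.
\]
For large $K$ this gives at least $\exp(cK^{2n+1})$ points of the ball, with $c>0$. Comparing Fourier coefficients, we see that their mutual uniform distances are at least $\frac12e^{-2K/(3m)}$, which exceeds $C'e^{-K/m}$. Since $2n+1>n+2$, they cannot all lie in the closure of $U_m$. So $U_m$ is nowhere dense, and Theorem \ref{analytic} is proved. \qed

{\small
\begin{thebibliography}{HHMS}

\bibitem[BG]{BG} C. P. Boyer, K. Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem[Ca]{Ca} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953), 1--23.

\bibitem[vC]{vC} C. van Coevering, \emph{Examples of asymptotically conical Ricci-flat K\"ahler manifolds}, Math. Z. 267 (2011), 465--496.

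\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[Fo]{Fo} J. E. Forn\ae ss, \emph{Embedding strictly pseudoconvex domains in convex domains}, Amer. J. Math. 98 (1976), 529--569.

\bibitem[Fr]{Fr} F. Forstneri\v c, \emph{Embedding strictly pseudoconvex domains into balls}, Trans. Amer. Math. Soc. 295 (1986), 347--368.

\bibitem[HHL]{HHL} H. Herrmann, C.-Y. Hsiao, B. Lamel, \emph{Approximation of pseudohermitian structures via embeddings into spheres}, arXiv:2506.14033.

\bibitem[HHMS]{HHMS} H. Herrmann, C.-Y. Hsiao, G. Marinescu, W.-C. Shen, \emph{Semi-classical spectral asymptotics of Toeplitz operators on CR manifolds}, preprint, 2023.

\bibitem[Ka]{Ka} S. Kakutani, \emph{A proof of Beboutov's theorem}, J. Differential Equations 4 (1968), 194--201.

\bibitem[Ko]{Ko} P. Kot, \emph{Boundary functions in $L^2H(\mathbb B^n)$}, Czechoslovak Math. J. 57 (2007), 29--47.

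\bibitem[Le1]{Le1} L. Lempert, \emph{Imbedding strictly pseudoconvex domains into a ball}, Amer. J. Math. 104 (1982), 901--904.

\bibitem[Le2]{Le2} L. Lempert, \emph{Imbedding Cauchy--Riemann manifolds into a sphere}, Internat. J. Math. 1 (1990), 91--108.

\bibitem[LP]{LP} A. Loi, G. Placini, \emph{Any Sasakian structure is approximated by embeddings into spheres}, arXiv:2210.00790.

\bibitem[Lo]{Lo} E. L\o w, \emph{Embeddings and proper holomorphic maps of strictly pseudoconvex domains into polydiscs and balls}, Math. Z. 190 (1985), 401--410.

\bibitem[OV1]{OV1} L. Ornea, M. Verbitsky, \emph{Embeddings of compact Sasakian manifolds}, Math. Res. Lett. 14 (2007), 703--710; arXiv:math/0609617.

\bibitem[OV2]{OV2} L. Ornea, M. Verbitsky, \emph{Principles of locally conformally K\"ahler geometry}, Progress in Mathematics, Birkh\"auser, 2024; arXiv:2208.07188.

\bibitem[Ti]{Ti} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. 32 (1990), 99--130.

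\bibitem[Wo]{Wo} P. Wojtaszczyk, \emph{On highly nonintegrable functions and homogeneous polynomials}, Ann. Polon. Math. 65 (1997), 245--251.

\end{thebibliography}
}

\end{document}
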